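\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\rad}{rad}
\newcommand{\sAut}{\mathbf{Aut}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ms}{\mathscr}
\newcommand{\wt}{\widetilde}
\newcommand{\Kb}{\overline{K}}

\title[Genera of curves with a given automorphism group]{The genera of curves with a given automorphism group over arbitrary fields}
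\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite \'etale group scheme over an arbitrary field $K$. We prove that the genera of the smooth curves over $K$ with automorphism group scheme $G$ form, apart from finitely many omissions, one arithmetic progression $g\equiv1\pmod N$. We prove the same for covers of a fixed curve and for residual gerbes of the moduli stack of curves. The modulus $N$ depends on the arithmetic of $K$. We compute it up to a factor of $2$ in general, and exactly in many cases.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper determines, with finitely many exceptions, the genera in which a finite group is the automorphism group of a curve over a given field.

\begin{theorem}\label{thm:groups}
For every field $K$ and finite group $G$ there is a divisor $N$ of $|G|$ with the following property. A sufficiently large integer $g$ is the genus of a smooth curve $C$ over $K$ with $\Aut_K(C)=\Aut_{\Kb}(C_{\Kb})\cong G$ if and only if $g\equiv1\pmod N$.
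\end{theorem}

Curves are proper and geometrically integral, and the genus of $C$ is $g_C=\dim H^1(C,\ms O_C)$. Bragg \cite{Bragg} proved that such curves exist in arbitrarily large genus. For $G=1$, Poonen \cite{Poo00} found them in every genus $g\geq3$. For $K=\CC$, the corresponding description of the genera in which $G$ acts faithfully is a theorem of Kulkarni \cite{Kul}.

Theorem \ref{thm:groups} follows from a sharp form of the main theorem of \cite{Bragg}. Let $X$ be a regular curve and $G$ a finite \'etale group scheme over $K$. Consider all regular curves $C$ with a faithful $G$-action and a finite $G$-invariant morphism to $X$, requiring $C$ to be smooth if $X$ is. Let $N(X,G)$ be the greatest common divisor of the integers $g_C-1$, and put $N_K(G)=N(\PP^1_K,G)$.

\begin{theorem}\label{thm:main}
For every sufficiently large $g\equiv1\pmod{N(X,G)}$ there is a regular curve $C$ of genus $g$ over $K$, smooth if $X$ is smooth, and a finite morphism $C\to X$ such that
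\[
\sAut_K(C/X)=\sAut_K(C)\cong G.
\]
The degree of $C\to X$ can be bounded independently of $g$. No genus outside this congruence class occurs.
\end{theorem}

Taking $X=\PP^1$ solves the regular weak inverse Galois problem over $K$ with extensions of $K(T)$ of bounded degree and of every large genus $g\equiv1\pmod{N_K(G)}$.

The proof also applies to curves which are not defined over their field of moduli. By a \emph{gerbe} over $K$ we mean a gerbe whose automorphism groups are finite \'etale. For a gerbe $\ms G$, let $N(\ms G)$ be the greatest common divisor of the integers $g-1$, where $g$ runs over the genera of the families of smooth curves over $\ms G$ on which the inertia acts faithfully. Thus $N(BG)=N_K(G)$.

\begin{theorem}\label{thm:gerbes}
Let $\ms G$ be a gerbe over $K$. For sufficiently large $g$, the gerbe $\ms G$ is $K$-isomorphic to a residual gerbe of $\ms M_{g,K}$ if and only if $g\equiv1\pmod{N(\ms G)}$.
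\end{theorem}

We now describe the modulus. Let $p$ be the characteristic exponent of $K$, and let $|\ms G|$ be the order of the automorphism group of a geometric point of $\ms G$. Let $K'/K$ be a finite separable extension and $e$ a positive integer prime to $p$. We call $(K',e)$ \emph{admissible} if $\mu_{e,K'}$ embeds in the automorphism group scheme of some object of $\ms G(K')$. For $\ms G=BG$ with $G$ constant, this means that there are an element $\gamma\in G$ of order $e$ and a continuous homomorphism $\rho:\Gal_{K'}\to G$ with $\rho(\sigma)\gamma\rho(\sigma)^{-1}=\gamma^{\mathrm{cyc}(\sigma)}$, where $\mathrm{cyc}$ is the cyclotomic character.

\begin{theorem}\label{thm:modulus}
Let $M(\ms G)$ be the prime-to-$p$ part of
\[
\gcd\bigl\{\,[K':K]\cdot|\ms G|/e\ :\ (K',e)\text{ admissible}\,\bigr\}.
\]
Then $N(\ms G)$ equals $M(\ms G)$ or $M(\ms G)/2$. In particular, $N_K(G)=M(BG)$ if $|G|$ is odd or $K$ has characteristic $2$.
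\end{theorem}

\begin{corollary}\label{cor:examples}
The modulus takes the following values.
\begin{enumerate}
\item If $|G|$ is a power of $p$, then $N_K(G)=1$.
\item If $K$ is separably closed, then $N_K(G)$ is the prime-to-$p$ part of $N_\CC(G)$.
\item $N_\QQ(\ZZ/m)$ is $m/\rad(m)$ if $4\nmid m$, and $m/(2\rad(m))$ if $4\mid m$. Here $\rad(m)$ is the product of the primes dividing $m$.
\item $N_\QQ(Q_8)=2$, where $Q_8$ is the quaternion group.
\item $N_\QQ(S_m)=m!/(2\lcm(1,\dots,m))$ for $m\geq4$.
\item If $\ms G$ is a $\mu_m$-gerbe with $m$ prime to $2p$, then $N(\ms G)$ is the index of its Brauer class.
\end{enumerate}
\end{corollary}

For example, $Q_8$ is the automorphism group of a curve over $\QQ$ in every large odd genus and in no even genus, whereas over $\CC$ every large genus occurs.

\begin{remark}
Proposition \ref{prop:commutative} settles the factor of $2$ in Theorem \ref{thm:modulus} for $\ms G=BG$ whenever the Sylow $2$-subgroups of $G(\Kb)$ are commutative. We do not have a closed formula for this factor in general. Nor do we give an explicit bound for ``sufficiently large''.
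\end{remark}

Over $\CC$ one adjusts the genus of an action by adding handles and branch points. Over a general field this would require rational points on Hurwitz spaces, so we work with linear systems instead. There are two steps. The first merges any finite collection of curves with $G$-action into one geometrically integral curve, preserving the total Euler characteristic modulo any given integer. We embed the curves in a surface on which $G$ acts freely outside a finite set, and move them by an elementary biliaison (cf.\ \cite{Har07}) which keeps their first-order neighbourhoods at that set. This needs no analysis of the ramification, which may be wild. The surface is a variant of Serre's complete intersections \cite{Ser58}, also used in \cite{Bragg,BL}. The second step pulls back a fixed trinomial cover of $\PP^1$, of the kind introduced by Abhyankar \cite{Abh}, along functions of every large degree in an arithmetic progression. This fills out a congruence class of genera and removes the unwanted automorphisms. As in \cite{Bragg}, we control automorphisms with the Castelnuovo--Severi inequality, following Madden--Valentini \cite{MV}, and with a divisor having no extra symmetry, following Madan--Rosen \cite{MR}.

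We recall the earlier work. Curves with a prescribed automorphism group were constructed by Greenberg \cite{Gre} over $\CC$, by Madden--Valentini \cite{MV} over algebraically closed fields, and by Rzedowski-Calder\'on and Villa-Salvador \cite{RV} over finite fields. Deschamps--Legrand \cite{DL} solved the regular weak inverse Galois problem over every field. Bragg \cite[Theorem 1.3]{Bragg} proved the existence statement of Theorem \ref{thm:main} for an unspecified unbounded set of genera. Bragg--Lieblich \cite{BL} did the same for Theorem \ref{thm:gerbes}. They also treat gerbes over finitely generated extensions of the base field, which we do not consider. Kulkarni \cite{Kul} showed that $N_\CC(G)$ is $|G|/\exp(G)$ or half of it, according to the structure of a Sylow $2$-subgroup; see also \cite[\S2]{MS}. The modulus $N(X,G)$ is an equivariant analogue of one of the indices of Esnault--Levine--Wittenberg \cite{ELW}.

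\subsection{Organization of this paper}
The covers which adjust the genus and remove automorphisms are constructed in \S\ref{sec:covers}. We merge group actions in \S\ref{sec:merge} and compute the modulus in \S\ref{sec:euler}. The results above are deduced in \S\ref{sec:proofs}.

\subsection{Notations}\label{ssec:notation}
We write $\sAut$ for the automorphism group scheme and $\Gal_K$ for the absolute Galois group of $K$. For a curve $C$, we write $\wt C$ for the normalization of its base change to $\Kb$. In \cite{Bragg} the genus of a regular curve $C$ means that of $\wt C$. The two conventions agree for smooth curves. For the curves we construct in Theorem \ref{thm:main} they differ by a bounded amount, so that theorem contains \cite[Theorem 1.3]{Bragg}. The branch points of a finite morphism are points of its target.

A gerbe $\ms G$ has a finite \'etale Galois cover by the spectrum of a field. We may therefore write $\ms G=[\Spec L/E]$, where $L/K$ is a finite Galois extension and $E$ is a finite group acting through a surjection $E\to\Gal(L/K)$. We denote the kernel by $\Gamma$, so $|\Gamma|=|\ms G|$. For $\ms G=BG$ we take $L$ to split $G$ and $E=G(L)\rtimes\Gal(L/K)$. Projective schemes over $\ms G$ correspond to projective $L$-schemes with a semilinear $E$-action. For $\ms G=BG$ they also correspond to projective $K$-schemes with a $G$-action. We may replace $L$ by a larger Galois extension $L'$ and $E$ by $E\times_{\Gal(L/K)}\Gal(L'/K)$. We fix a regular curve $X$ over $K$, and assume that $X_L$ has a smooth $L$-point $x_0$.

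\begin{definition}
An \emph{$E$-curve} is a regular projective $L$-scheme $C$ of pure dimension $1$, \emph{not necessarily connected}, with a semilinear $E$-action and an $E$-invariant $K$-morphism $C\to X$. We require that some dense open subset of $C$ be smooth, carry a free action, and map into the smooth locus of $X$. If $X$ is smooth, we require $C$ to be smooth.

We put $\chi(C)=\chi(C,\ms O_C)$, with dimensions taken over $L$. We let $\Lambda\subset\ZZ$ be the subgroup generated by the $\chi(C)$ for all $E$-curves $C$.
\end{definition}

By Galois descent, $\Lambda$ is unchanged when $L$ is enlarged. If $V$ is $X_L$, or $\PP^1_L$ with the constant map to $x_0$, then $E\times V$ is an $E$-curve: the group permutes the copies of $V$, and the $L$-structure of each copy is twisted by the corresponding element. In particular $|E|\in\Lambda$. If $D$ is a geometrically integral $E$-curve, then $Y=D/E$ is a regular curve over $K$ and $Y_L=D/\Gamma$.

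We use the following consequence of Weil's Riemann hypothesis (see \cite[Chapter 9]{Ros}).
\begin{enumerate}
\item[(W)] On a smooth curve over $\mathbf F_q$ with class number $c$, each divisor class of degree $d$ contains $q^d/(cd)+O(q^{d/2})$ closed points.
\end{enumerate}

\section{Automorphism groups and genera of covers}\label{sec:covers}

In this section we pass from one $E$-curve to a whole congruence class of genera. Fix a prime $n\geq5$ with $n\equiv1\pmod p$ and $n\nmid|E|$, and consider
\[
\varphi:\PP^1\to\PP^1,\qquad z\mapsto z^{n-1}+z^{-1}.
\]
This morphism has degree $n$, and the two points over $\infty$ have ramification indices $n-1$ and $1$. In positive characteristic $\varphi'(z)=-z^{-2}$, so $\infty$ is the only branch point. In characteristic $0$ the other critical points are the roots of $(n-1)z^n=1$. They have ramification index $2$, and their images are nonzero.

Let $D$ be a geometrically integral $E$-curve with quotient $\pi:D\to Y$. We assume that $Y$ has a divisor of degree $[L:K]$.

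\begin{lemma}\label{lem:function}
For every sufficiently large integer $k$ there is a morphism $f:Y\to\PP^1_K$ of degree $d=k[L:K]$ such that $f\pi$ is \'etale over each branch point of $\varphi$. If $\wt D$ has genus at least $2$, we can arrange that the set of poles of $f\pi$ on $\wt D$ has stabilizer $\Gamma$ in $\Aut(\wt D)$.
\end{lemma}
\begin{proof}
Put $A=\Aut(\wt D)$ if $\wt D$ has genus at least $2$, and $A=\Gamma$ otherwise. This is a finite group. Let $\Delta\subset Y$ be the finite set of images of the nonsmooth points of $D$ and of the points of $\wt D$ with nontrivial stabilizer in $A$.

Let $B\subset Y\setminus\Delta$ be a divisor of degree $d$ which is \'etale over $K$. Let $H\supset\Gamma$ be the stabilizer in $A$ of its preimage in $\wt D$. Call $B$ \emph{bad} if $H\neq\Gamma$. Since $H$ acts freely on the preimage, a bad $B$ is the pullback under $\wt Y=\wt D/\Gamma\to\wt D/H$ of an effective divisor of degree at most $d/2$. There are finitely many possibilities for $H$.

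Suppose that $K$ is infinite. The bad divisors lie in a closed subset of $\mathrm{Sym}^d\,\wt Y$ of dimension at most $d/2$. For large $d$, a complete linear system of degree $d$ on $Y$ is very ample of dimension $d-g_Y>d/2$. Its general member $B$ is therefore \'etale, disjoint from $\Delta$, and not bad. A general section $f$ of $\ms O_Y(B)$ has pole divisor $B$.

Suppose that $K=\mathbf F_q$, and take $B$ to be a closed point of degree $d$. The semilinear automorphisms of $\wt D$ which extend elements of $E$ preserve the preimage of $B$, so they normalize $H$. Hence $\wt Y\to\wt D/H$ descends to a morphism $Y\to Y_H$ of curves over $K$, depending only on $H$. A bad $B$ is the pullback of a closed point of degree at most $d/2$ on one of these finitely many curves. So there are $O(q^{d/2})$ bad points of degree $d$, and by (W) there is one which is not bad when $d$ is large. Any nonconstant section $f$ of $\ms O_Y(B)$ has pole divisor $B$.

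In both cases $f\pi$ is \'etale over $\infty$. This suffices in positive characteristic. In characteristic $0$ the other branch points of $\varphi$ are nonzero, and we multiply $f$ by a general constant.
\end{proof}

We use the Castelnuovo--Severi inequality in the following form \cite[Theorem 3.11.3]{Sti}. If a function field over $\Kb$ is generated by two subfields of index $n$ and genus $h$, then its genus is at most $2nh+(n-1)^2$.

\begin{proposition}\label{prop:cover}
Let $f$ be as in Lemma \ref{lem:function}, and put $C=D\times_{f\pi,\PP^1,\varphi}\PP^1$, with $E$ acting through $D$.
\begin{enumerate}
\item $C$ is a geometrically integral $E$-curve, and
\[
\chi(C)=n\chi(D)-(n-1)|E|k.
\]
The same formula relates $\chi(\wt C)$ and $\chi(\wt D)$.
\item If $n\nmid k$, then $C/E$ has a divisor of degree $[L:K]$.
\item If $\wt D$ has genus at least $2$ and $k$ is sufficiently large, then $\sAut_L(C)$ is the constant group $\Gamma$.
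\end{enumerate}
\end{proposition}
\begin{proof}
Near each point, $C$ is \'etale over $D$ or over $\PP^1$. So $C$ is regular and generically smooth, and it is smooth if $D$ is. Likewise $C'=\wt D\times_{\PP^1}\PP^1$ is smooth over $\Kb$. Over a pole of $f\pi$, the cover $C'\to\wt D$ has two points, with ramification indices $n-1$ and $1$. If $C'$ were disconnected, some component would therefore have degree $1$ over $\wt D$. This would give $w:\wt D\to\PP^1$ with $\varphi w=f\pi$. As $w$ is nonconstant it takes the value $\infty$, so $f\pi$ would have a multiple pole, which is false. Thus $C$ is geometrically integral and $C'=\wt C$.

The bundle $\varphi_*\ms O$ has rank $n$ and degree $1-n$. The morphism $D\to\PP^1_L$ has degree $|\Gamma|d=|E|k$. The formulas in (1) follow from Riemann--Roch applied to the pullback of this bundle.

The curve $C/E=Y\times_{\PP^1}\PP^1$ has degree $n$ over $Y$ and degree $d$ over $\PP^1$. It therefore has divisors of degrees $n[L:K]$ and $k[L:K]$, which proves (2).

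For (3), let $\alpha\in\Aut(\wt C)$. As $n$ is prime, the subfields $\Kb(\wt D)$ and $\alpha^*\Kb(\wt D)$ either coincide or generate $\Kb(\wt C)$. For large $k$ the second case is excluded by (1) and Castelnuovo--Severi. Hence $\alpha$ lies over some $\beta\in\Aut(\wt D)$. The poles of $f\pi$ are exactly the points of $\wt D$ over which the ramification index $n-1$ occurs. So $\beta$ preserves them, and $\beta\in\Gamma$. The cover $\wt C\to\wt D$ has prime degree, and it is not Galois because it has a fiber with unequal ramification indices. It thus has no nontrivial automorphisms, and $\alpha\in\Gamma$.

It remains to show that $C_{\Kb}$ has no nonzero vector fields. Let $r$ be the length of $\Omega_{\wt D/D_{\Kb}}$. The normalization $\nu:\wt C\to C_{\Kb}$ is a base change of $\wt D\to D_{\Kb}$, so $\Omega_{\wt C/C_{\Kb}}$ has length $nr$. Hence $\nu^*\Omega_{C_{\Kb}}$ modulo torsion is a line bundle of degree $-2\chi(\wt C)-nr$. This is positive for large $k$, so there is no nonzero map $\Omega_{C_{\Kb}}\to\ms O_{C_{\Kb}}$. Therefore $\sAut_L(C)$ is \'etale, and equals $\Gamma$.
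\end{proof}

\section{Merging group actions on curves}\label{sec:merge}

In this section we prove the following result.

\begin{theorem}\label{thm:merge}
Let $a\in\Lambda$ and let $Q$ be a positive integer. There is a geometrically integral $E$-curve $D$, finite over $X$, such that $\chi(D)\equiv a\pmod Q$ and $D/E$ has a divisor of degree $[L:K]$.
\end{theorem}

We first record the Bertini theorems that we need.
\begin{enumerate}
\item[(B1)] Let $K$ be infinite and let $V\subset\PP^r_K$ be locally closed. A general hyperplane section of $V$ is regular where $V$ is regular, and smooth where $V$ is smooth. Indeed, a general hyperplane is transverse to a fixed smooth stratification of $(V_{\Kb})_{\mathrm{red}}$, so its equation lies in the square of no maximal ideal of $V_{\Kb}$ or of $V$. Moreover, if a geometrically irreducible variety maps to projective space with image of dimension at least $2$, then the preimage of a general hyperplane is geometrically irreducible \cite[Th\'eor\`emes 6.3 and 6.10]{Jou}.
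\item[(B2)] Let $K$ be finite and let $V\subset\PP^r_K$ be smooth of pure dimension $m$. Some hypersurface avoiding a given finite set of closed points cuts $V$ smoothly in dimension $m-1$ \cite[Theorem 1.2]{Poo04}. Suppose that $m\geq3$, and that $Y\subset\PP^r_K$ is closed with $Y\cap V$ smooth of dimension $1$. Then, among the forms vanishing on $Y$, those which cut $V$ smoothly in dimension $m-1$ have positive density \cite[Theorem 1.1]{Poo08}.
\item[(B3)] An ample effective Cartier divisor on a geometrically connected Cohen--Macaulay projective scheme of pure dimension at least $2$ is geometrically connected \cite[III.7.6(b) and the proof of III.7.9]{Har77}.
\end{enumerate}

\begin{lemma}\label{lem:surface}
Every nonempty $E$-curve $C_0$ embeds, equivariantly and over $X$, in a normal geometrically integral projective surface $S'$ over $L$ which has a semilinear $E$-action and an invariant morphism to $X$. Moreover, there are a finite invariant morphism $\pi:S'\to S$ onto a projective $K$-scheme and a finite set $\Sigma\subset S$ of closed points such that $\pi$ is an $E$-torsor over $U=S\setminus\Sigma$. The scheme $U$ is regular, and is smooth if $X$ is.
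\end{lemma}
\begin{proof}
Choose a closed $K$-immersion $\iota:C_0\to\PP^r_K$ with $r\geq2$. Let $E$ act on
\[
P=X_L\times_K(\PP^r_K)^E
\]
through its action on $L$ and by permuting the last $|E|$ factors. The map $C_0\to X_L$ and the maps $\iota\circ\sigma^{-1}$, for $\sigma\in E$, embed $C_0$ equivariantly in $P$. The $L$-variety $P$ is regular and geometrically integral, and the action is free outside a closed set of codimension at least $2$.

Let $\pi:P\to W=P/E$ be the quotient, and fix a projective embedding of $W$. Let $Z\subset W$ be the image of the nonfree locus, and let $Y_0\subset W$ be the reduced image of $C_0$. Then $Y_0\cap Z$ is finite and $\pi$ is \'etale over $W\setminus Z$. We construct $W=W_0\supset W_1\supset\cdots$, each cut out in the preceding one by a form vanishing on $Y_0$, such that
\begin{enumerate}
\item[(a)] $W_i$ has pure codimension $i$, and $\dim(W_i\cap Z)\leq\dim W_i-2$;
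\item[(b)] $W_i\setminus(Z\cup Y_0)$ is regular, and is smooth if $X$ is;
\item[(c)] $W_i$ is smooth at the generic points of $Y_0$.
\end{enumerate}
These hold for $i=0$ by the definition of an $E$-curve. Suppose that $\dim W_i\geq3$. To preserve (a), it suffices that the next form vanish on no component of $W_i$ and on no positive-dimensional component of $W_i\cap Z$. None of these components lies in $Y_0$.

Let $K$ be infinite. The forms of a large degree vanishing on $Y_0$ generate its ideal sheaf and immerse $W\setminus Y_0$. A general one preserves (a), preserves (b) by (B1), and has nonzero differential on $W_i$ at the generic points of $Y_0$, which gives (c).

Let $K$ be finite. We maintain the stronger condition that $W_i\setminus Z$ is smooth. As $Y_0\setminus Z$ is smooth, (B2) provides a set of forms of positive density which preserve this condition. The forms which also vanish on a given positive-dimensional irreducible set not contained in $Y_0$ have density zero, because in large degree their values at any finite number of points outside $Y_0$ can be prescribed. So (a) can be preserved as well.

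We stop at the surface $S=W_{\dim W-2}$. By (a)--(c) there is a finite set $\Sigma\supset S\cap Z$ outside which $S$ is regular, and smooth if $X$ is. The preimage $S'=\pi^{-1}(S)$ is a complete intersection of ample divisors in $P$. It is Cohen--Macaulay and regular outside a finite set, hence normal. It is geometrically connected by (B3). Normality is preserved by separable field extensions, so $S'$ is geometrically irreducible. It is smooth at the generic points of $C_0$, and is therefore geometrically integral.
\end{proof}

We now move $C_0$ inside $S'$. Assume that $C_0$ contains $E\times X_L$ as a union of components, so that $x_0$ is a point of $C_0$. Enlarge $\Sigma$ to contain $\pi(x_0)$. Let $\ms I\subset\ms O_{S'}$ be the ideal of $C_0$, and $\ms J\subset\ms O_S$ that of $\Sigma$. Consider the coherent sheaf
\[
\ms F=\bigl(\pi_*\ms Hom(\ms I,\ms O_{S'})\bigr)^E
\]
on $S$. The inclusion of $\ms I$ is a section $s_0$ of $\ms F$. Over $U$, the sheaf $\ms F$ is invertible and pulls back to $\ms I^{-1}$.

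Choose a very ample sheaf $\ms O(1)$ on $S$ with a section $h$ which does not vanish at any point of $\Sigma$. Call $s\in H^0(S,\ms F(m))$ \emph{adapted} if
\[
s\equiv s_0h^m\pmod{\ms J^2\ms F(m)}.
\]
Such an $s$ is an equivariant map $\ms I(-m)\to\ms O_{S'}$. Its image is the ideal of an $E$-stable closed subscheme $D_s\subset S'$. Over $U$, this subscheme is the preimage of the zero scheme of $s$.

\begin{lemma}\label{lem:biliaison}
Let $s$ be adapted.
\begin{enumerate}
\item $D_s$ has pure dimension $1$ and no embedded points.
\item $D_s$ is regular at its points over $\Sigma$, and is smooth there if $X$ is smooth. It contains $x_0$ as a smooth $L$-point at which $D_s\to X$ is unramified.
\item For any given $Q$, we have $\chi(D_s)\equiv\chi(C_0)\pmod Q$ when $m$ is sufficiently divisible.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x\in\pi^{-1}(\Sigma)$, with maximal ideal $\mathfrak m\subset\ms O_{S',x}$. The map $s/h^m-s_0$ sends $\ms I_x$ into $\mathfrak m^2$. Hence the ideal $\ms I'$ of $D_s$ satisfies
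\begin{equation}\label{eq:first order}
\ms I'_x+\mathfrak m^2=\ms I_x+\mathfrak m^2.
\end{equation}
At $x=x_0$ the right side is larger than $\mathfrak m^2$, since $C_0$ is regular of dimension $1$. So $s\neq0$, and $s$ is an isomorphism $\ms I(-m)\cong\ms I'$. The sheaves $\ms O_{S'}$ and $\ms I$ have depth $2$ at all closed points, as $S'$ and $C_0$ are Cohen--Macaulay. Thus $D_s$ has positive depth at its closed points, which gives (1).

By \eqref{eq:first order}, the schemes $D_s$ and $C_0$ have the same points over $\Sigma$, with the same first-order neighbourhoods. These neighbourhoods determine the embedding dimension, the fiber of the sheaf of differentials, and the differential of the map to $X$. Together with (1), this gives (2).

Finally, $\chi(D_s)=\chi(\ms O_{S'})-\chi(\ms I(-m))$. This is a polynomial in $m$ with rational coefficients and constant term $\chi(C_0)$, which gives (3).
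\end{proof}

The function $\chi$ is additive on disjoint unions, and $-\chi(C)\equiv(Q-1)\chi(C)\pmod Q$. So every element of $\Lambda$ is congruent modulo $Q$ to $\chi(C_0)$ for some $E$-curve $C_0$. Adding $Q$ copies of $E\times X_L$ puts us in the situation of Lemma \ref{lem:biliaison}.

\begin{proof}[Proof of Theorem \ref{thm:merge} over an infinite field]
Choose such a $C_0$ with $\chi(C_0)\equiv a\pmod Q$, and let $m$ be large and sufficiently divisible. Consider the linear system
\[
V=K\cdot s_0h^m+H^0(S,\ms J^2\ms F(m)).
\]
It immerses $U$, because $\ms J^2\ms F(m-1)$ is globally generated. After scaling, a general $s\in V$ is adapted. By (B1) its zero scheme in $U$ is regular, and is smooth if $X$ is. The preimage of this zero scheme in $S'$ is geometrically irreducible over $L$, by (B1) and the Zariski density of $V$ in $V\otimes_KL$.

By Lemma \ref{lem:biliaison}, the scheme $D=D_s$ is a geometrically integral $E$-curve with $\chi(D)\equiv a\pmod Q$. The map $D\to X$ is unramified at $x_0$, and hence finite. The image of $x_0$ in $D/E$ has degree dividing $[L:K]$.
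\end{proof}

Over a finite field we make $D_s$ integral rather than smooth, and then correct the Euler characteristic of its normalization.

\begin{proof}[Proof of Theorem \ref{thm:merge} over a finite field]
Choose $C_0$ as above with $\chi(C_0)\equiv-a\pmod{|\Gamma|}$. The cover $\pi^{-1}(U)\to U$ is connected and Galois with group $E$. By the Chebotarev theorem \cite{Ser65}, each $\sigma\in E$ is the Frobenius element of a closed point $x_\sigma\in\pi^{-1}(U)$. In particular $\sigma$ fixes $x_\sigma$. By (B2) there is a smooth hypersurface section $F$ of $S$ avoiding $\Sigma$ and the points $\pi(x_\sigma)$. It is geometrically connected, by (B3) applied to $\pi^{-1}(F)$.

Let $m$ be large and sufficiently divisible. By (W) we have $\ms F(m)|_F\cong\ms O_F(y)$ for a closed point $y\in F$. By Serre vanishing there is an adapted $s$ which vanishes to order exactly $1$ at each $\pi(x_\sigma)$ and whose restriction to $F$ has divisor $y$.

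Every component of $\pi(D_s)$ meets the ample divisor $F$, and so passes through $y$. The zero scheme of $s$ in $U$ is smooth at $y$, so it is irreducible and generically reduced. Hence $D_s$ is reduced, and $E$ permutes its components transitively. Each $\sigma\in E$ preserves the unique component through the smooth point $x_\sigma$. A transitive action of a finite group on a set with more than one element contains a permutation without fixed points. So $D_s$ is integral. It has the smooth $L$-point $x_0$, and is thus geometrically integral.

The normalization $D_1$ of $D_s$ is an $E$-curve which is finite over $X$. The sheaf $\ms O_{D_1}/\ms O_{D_s}$ is equivariant and supported over $U$, so it is a pullback from $U$. Its dimension over $L$ is therefore divisible by $|\Gamma|$. By Lemma \ref{lem:biliaison}(3) we can write
\[
a=-\chi(D_1)+|\Gamma|b,\qquad b\in\ZZ.
\]

Let $c$ be the class number of $Y_1=D_1/E$. By (W) there are distinct closed points $y_1,y_2\in Y_1$, not branch points of $D_1\to Y_1$, whose degrees satisfy $d_1+d_2\equiv b\pmod Q$. Let $f$ be a function with divisor $c(d_2y_1-d_1y_2)$, and choose a positive integer $t\equiv-1\pmod{2Qpcd_1d_2}$. The smooth cover $Y_2\to Y_1$ given by $z^t=f$ is totally and tamely ramified over $y_1$ and $y_2$, and is \'etale elsewhere.

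Put $D=D_1\times_{Y_1}Y_2$. It is smooth, because the two covers have disjoint branch points. It is geometrically connected, because $D\to D_1$ has a point of total ramification. Since $t\equiv(t-1)/2\equiv-1\pmod Q$, Riemann--Hurwitz gives
\[
\chi(D)=t\chi(D_1)-\frac{t-1}{2}\,|\Gamma|(d_1+d_2)\equiv a\pmod Q.
\]
Finally, $D/E$ has divisors of every degree by (W).
\end{proof}

\section{Euler characteristics of curves with group actions}\label{sec:euler}

In this section we compute $\Lambda$ for $X=\PP^1$. A constant map to $X$ is always available, so we can ignore $X$. We write $N(E)$ for the positive generator of $\Lambda$, and $M=M(\ms G)$. A subgroup $H\subset E$ defines a gerbe $[\Spec L/H]$ over $L^H$, and hence a number $N(H)$.

In terms of $E$, a pair $(K',e)$ is admissible if and only if there are a continuous lift $\rho:\Gal_{K'}\to E$ of the natural map to $\Gal(L/K)$ and an embedding $j:\mu_e(\Kb)\to\Gamma$ such that
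\begin{equation}\label{eq:admissible}
\rho(\sigma)j(\zeta)\rho(\sigma)^{-1}=j(\sigma\zeta)\qquad\text{for all }\sigma,\zeta.
\end{equation}

\begin{lemma}\label{lem:reductions}
\begin{enumerate}
\item For a subgroup $H\subset E$ we have $N(H)\mid N(E)\mid[E:H]N(H)$. In particular, if $H$ is a Sylow $\ell$-subgroup, then $N(H)$ is the $\ell$-part of $N(E)$.
\item The numbers $N(E)$ and $M$ are unchanged if $K$ is replaced by its perfect closure.
\end{enumerate}
\end{lemma}
\begin{proof}
An $E$-curve is an $H$-curve. An $H$-curve $C$ induces an $E$-curve $E\times^HC$, which is a disjoint union of $[E:H]$ Galois conjugates of $C$. As $N(H)$ divides $|H|$, this proves (1).

The assertion about $M$ follows from \eqref{eq:admissible}. An $E$-curve over $L$ gives one over the perfect closure by base change. Conversely, an $E$-curve over the perfect closure descends to $L^{1/p^r}$ for some $r$. The $E$-equivariant field isomorphism $L^{1/p^r}\to L$, $x\mapsto x^{p^r}$, turns it into an $E$-curve over $L$ with the same $\chi$.
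\end{proof}

For the rest of this section we may thus assume that $K$ is perfect. We first show that wild ramification imposes no congruence. Raising conductors by central Artin--Schreier twists is a known device; compare \cite{Pri}.

\begin{lemma}\label{lem:wild}
The number $N(E)$ is prime to $p$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:reductions} we may assume that $p>1$ and that $E$ is a $p$-group. Choose normal subgroups $\Gamma=\Gamma_0\supset\Gamma_1\supset\dots\supset\Gamma_r=1$ of $E$ such that $\Gamma_{i-1}/\Gamma_i$ has order $p$ and is central in $E/\Gamma_i$. Put $\Pi=\pi_1(\mathbf A^1_K)$. Starting from the natural map $\rho_0:\Pi\to\Gal(L/K)$, we construct successive lifts $\rho_i:\Pi\to E/\Gamma_i$.

The obstruction to lifting $\rho_{i-1}$ lies in $H^2(\Pi,\ZZ/p)$. This group embeds in $H^2_{\text{\'et}}(\mathbf A^1_K,\ZZ/p)$, which vanishes by the Artin--Schreier sequence. Choose a lift $\rho_i'$. Since also $H^2(K,\ZZ/p)=0$, we can take $\rho'_1$ to factor through $\Gal_K$. Let $u_i$ be a positive integer prime to $2p$ which exceeds all upper ramification breaks of $\rho'_i$ at $\infty$, with $u_1=1$. Let $\rho_i$ be the product of $\rho_i'$ and the character $\Pi\to\ZZ/p\cong\Gamma_{i-1}/\Gamma_i$ of the cover $w^p-w=T^{u_i}$.

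The smooth completion $C$ of the $E$-torsor defined by $\rho_r$ is an $E$-curve. It is a $\Gamma$-cover of $\PP^1_L$, \'etale away from $\infty$. Let $\tau$ be an irreducible complex representation of $\Gamma/\Gamma_i$ which is nontrivial on $\Gamma_{i-1}/\Gamma_i$. On the inertia group at $\infty$, the representation $\tau\rho_i$ is the tensor product of $\tau\rho'_i$ with a character of break $u_i$. So all its breaks equal $u_i$, and its Artin conductor is $(u_i+1)\dim\tau$. The squares of the dimensions of these $\tau$ sum to $p^i-p^{i-1}$. Riemann--Hurwitz and the conductor--discriminant formula give
\[
\chi(C)=p^r-\sum_{i=1}^r\frac{u_i+1}{2}\,(p^i-p^{i-1})\equiv1\pmod p.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:modulus}
We have $N(E)\mid M\mid2N(E)$.
\end{proposition}
\begin{proof}
Let $(K',e)$ be admissible. After enlarging $L$, the maps in \eqref{eq:admissible} give a subgroup
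\[
H=\mu_e(L)\rtimes\Gal(L/K')\subset E
\]
of index $[K':K]|\Gamma|/e$. Its natural action makes $\PP^1_L$ an $H$-curve, so $N(H)=1$. By Lemma \ref{lem:reductions}, $N(E)$ divides $[K':K]|\Gamma|/e$. With Lemma \ref{lem:wild} this shows that $N(E)\mid M$.

Let $C$ be an $E$-curve and $\ell\neq p$ a prime. It remains to show that $v_\ell(2\chi(C))\geq v_\ell(M)$. Let $H\subset E$ be a Sylow $\ell$-subgroup. The integer $-2\chi(C)$ is the degree over $L$ of the divisor of a rational differential pulled back from $C/H$. This divisor is $H$-invariant, so it is an integral combination of reduced fibers of $C\to C/H$.

Consider the fiber over a point with residue field $K'$ and ramification index $e$. The reduced fiber has degree $[K':L^H]\,|H\cap\Gamma|/e$ over $L$. This has the same $\ell$-adic valuation as $[K':K]|\Gamma|/e$. Completing at the point gives a homomorphism $\Gal_{K'((T))}\to H$. As $H$ is an $\ell$-group, it factors through the tame quotient. A compatible system of roots of $T$ identifies this quotient with
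\[
\Bigl(\varprojlim_{(m,p)=1}\mu_m(\Kb)\Bigr)\rtimes\Gal_{K'}.
\]
The restrictions to the two factors give maps $j$ and $\rho$ satisfying \eqref{eq:admissible}. So $(K',e)$ is admissible, and the degree of the reduced fiber has valuation at least $v_\ell(M)$.
\end{proof}

We now decide the factor of $2$ for $\ms G=BG$ when the Sylow $2$-subgroups of $G(L)$ are commutative. Choose a Sylow $2$-subgroup $H$ of $G(L)\rtimes\Gal(L/K)$ containing a Sylow $2$-subgroup of $\Gal(L/K)$. Its gerbe is the classifying stack of a commutative group scheme of $2$-power order over $L^H$. By Lemma \ref{lem:reductions}, it suffices to treat that case.

\begin{proposition}\label{prop:commutative}
Suppose that $p\neq2$ and that $\ms G=BG$, with $G$ commutative of $2$-power order. For each nonzero Galois orbit $c$ in $G(-1)=\Hom(\mu_{|G|}(\Kb),G(\Kb))$, let $e_c$ be the order of its elements and $t_c$ their sum, and put $w_c=|c|\,|G|/e_c$. Then $N(E)=M/2$ if and only if there are integers $n_c\geq0$ such that $\sum n_ct_c=0$ and $\sum n_cw_c/M$ is odd.
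\end{proposition}
\begin{proof}
By definition $M$ divides $|G|$ and every $w_c$. An $E$-curve corresponds to a generic $G$-torsor $C\to Y$ over $K$. Such a torsor has at each closed point $y\in Y$ a residue in $G(-1)$, defined over the residue field of $y$, whose order is the ramification index. Let $n_c|c|$ be the total degree of the points with residue in $c$. Riemann--Hurwitz reads
\[
2\chi(C)=2|G|\chi(Y,\ms O_Y)-\sum n_cw_c(e_c-1).
\]
Each $e_c$ is even, so $2\chi(C)/M\equiv\sum n_cw_c/M\pmod 2$.

The residue formula says that the corestrictions to $K$ of the residues sum to zero, that is, $\sum n_ct_c=0$. Conversely, on $\PP^1$ every finitely supported family of residues satisfying this relation comes from a generic torsor. For both facts see \cite[Chapter II, Appendix, \S\S3--4]{SerGC}. So any solution $(n_c)$ is realized modulo $2|G|$. Indeed, for each $c$ we can place a residue in $c$ at $n_c$ closed points of $\PP^1$ whose residue fields have degree $\equiv1\pmod{2|G|}$ over the field of definition of that residue. Since $N(E)=M/2$ exactly when some $2\chi(C)/M$ is odd, the result follows.
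\end{proof}

\section{Proofs of results}\label{sec:proofs}

We return to an arbitrary regular curve $X$, and combine the two constructions.

\begin{theorem}\label{thm:equivariant}
For every sufficiently large $g$ with $1-g\in\Lambda$, there is a geometrically integral $E$-curve $C$ of genus $g$, finite over $X$, with $\sAut_L(C)=\Gamma$. Both $\deg(C/X_L)$ and $g-g_{\wt C}$ are bounded independently of $g$.
\end{theorem}
\begin{proof}
Let $n$ be the prime of \S\ref{sec:covers} and put $Q=(n-1)|E|$. Then $Q\in\Lambda$ and $n$ is prime to $Q$. It suffices to treat each of the finitely many classes in $\Lambda/Q\ZZ$. Write such a class as $n^2a$, with $a\in\Lambda$.

Theorem \ref{thm:merge} gives a curve $D$ with $\chi(D)\equiv a\pmod Q$. Apply Proposition \ref{prop:cover} to $D$, with one large value of $k$ prime to $n$. We obtain a geometrically integral $E$-curve $D'$ such that $\chi(D')\equiv na\pmod Q$, the curve $\wt{D'}$ has genus at least $2$, and $D'/E$ has a divisor of degree $[L:K]$.

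Now apply Proposition \ref{prop:cover} to $D'$. For every large $k$ we obtain a curve $C$ with
\[
\sAut_L(C)=\Gamma\qquad\text{and}\qquad\chi(C)=n\chi(D')-Qk.
\]
These values of $\chi(C)=1-g_C$ include all sufficiently negative integers in the class of $n^2a$. Finally, $\deg(C/X_L)=n\deg(D'/X_L)$ and $g_C-g_{\wt C}=n(g_{D'}-g_{\wt{D'}})$ do not depend on $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\ms G=BG$. Each curve in the definition of $N(X,G)$ gives an $E$-curve by base change, so $N(X,G)\in\Lambda$. The curves of Theorem \ref{thm:equivariant} descend to regular curves $C$ over $K$, smooth if $X$ is, with a $G$-action and a finite invariant morphism to $X$. The maps
\[
G\to\sAut_K(C/X)\to\sAut_K(C)
\]
are isomorphisms, since they are so over $L$. The integers $g_C-1$ include all large elements of $\Lambda$, so $\Lambda=N(X,G)\ZZ$. This proves the existence assertions. The last assertion holds by the definition of $N(X,G)$.
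\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:gerbes}, \ref{thm:modulus} and \ref{thm:groups}]
Take $X=\PP^1$. Geometrically integral $E$-curves correspond to families of smooth curves over $\ms G$ with faithful inertial action. As above, Theorem \ref{thm:equivariant} shows that $N(\ms G)=N(E)$.

Each curve of that theorem defines a morphism $\ms G\to\ms M_{g,K}$ which is an isomorphism on automorphism group schemes. Any two objects of $\ms G$ are locally isomorphic, so this morphism is fully faithful. It therefore identifies $\ms G$ with a residual gerbe. Conversely, the inertia acts faithfully on the universal curve over a residual gerbe, which forces $g\equiv1\pmod{N(\ms G)}$. This proves Theorem \ref{thm:gerbes}.

Theorem \ref{thm:modulus} is now Proposition \ref{prop:modulus}. For $\ms G=BG$ the pair $(K,1)$ is admissible, so $M(BG)$ and $N_K(G)$ divide $|G|$. Theorem \ref{thm:groups} follows from this and Theorem \ref{thm:main}.
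\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
In (1) we have $M=1$. In (6), $M$ is the greatest common divisor of the degrees of the separable splitting fields. This is the index, which is odd.

For (2), Lemmas \ref{lem:reductions} and \ref{lem:wild} reduce us to an $\ell$-group with $\ell\neq p$ over an algebraically closed field. The prime-to-$p$ fundamental group of a punctured curve, with its inertia subgroups, has the same presentation as over $\CC$ \cite[XIII, 2.12]{SGA1}. So the group acts in the same genera as over $\CC$.

In (3), a pair $(K',e)$ is admissible exactly when $e\mid m$ and $\mu_e\subset K'$. Hence
\[
M=\gcd_{e\mid m}\,[\QQ(\mu_e):\QQ]\,m/e=m/\rad(m).
\]
If $4\nmid m$, this is odd. The automorphism $z\mapsto(1+z)/(1-z)$ of $\PP^1_\QQ$ has order $4$, so $N_\QQ(\ZZ/4)=1$. If $4\mid m$, Lemma \ref{lem:reductions} shows that $N$ divides $m/4$, and so $N=M/2$.

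In (4), suppose that $(K',4)$ is admissible and that $K'$ has a real place. Complex conjugation would map to an element of $Q_8$ of order at most $2$ which inverts an element of order $4$. There is no such element. Hence $[K':\QQ]$ is even. As $(\QQ,2)$ is admissible, we get $M=4$. Since $\ZZ/4\subset Q_8$ has index $2$, we have $N=2$.

In (5), let $e\leq m$, and identify $e$ of the $m$ letters with $\mu_e(\overline\QQ)$. The translation action and the Galois action on these letters show that $(\QQ,e)$ is admissible. For every admissible pair, $e$ divides the exponent $\lcm(1,\dots,m)$ of $S_m$. So $M=m!/\lcm(1,\dots,m)$. Now let $e\geq4$ be the largest power of $2$ not exceeding $m$, and put $L=\QQ(\mu_e)$. Inversion on $\mu_e$ commutes with the Galois action. Together with the translations and the graph of the Galois action, it generates a subgroup of index $m!/2e$ in $E=S_m\times\Gal(L/\QQ)$. This subgroup acts faithfully and semilinearly on $\PP^1_L$, with its dihedral part acting by $z\mapsto\zeta z^{\pm1}$. Hence $N$ divides $m!/2e$, and $N=M/2$.
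\end{proof}

\end{document}
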